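\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{remarks}{Remarks}
\newtheorem{example}{Example}
\renewcommand{\thetheo}{\unskip}
\renewcommand{\thecoro}{\unskip}
\renewcommand{\theremarks}{\unskip}
\renewcommand{\theexample}{\unskip}

\def\rl{\mathbb{R}}
\def\pb{\mathbb{P}}
\def\esp{\mathbb{E}}
\def\Un{\mathbf{1}}
\def\ee{\varepsilon}
\def\GG{\mathcal{G}}
\def\Zde{\tilde Z}
\def\mude{\tilde\mu}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
\LARGE
{\bf A short proof of the small deviation property in $p$-variation for L\'evy processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2mm}

\begin{abstract}
\noindent
T.~Simon proved in 2003 that a L\'evy process in $\rl^d$ with finite $p$-variation, $1\leq p<2$, has arbitrarily small $p$-variation with positive probability once its generalized drift is removed. We give a short, self-contained proof. When the intensity of the jumps is modified away from the origin, the mean of the process and the $p$-th moment of its L\'evy measure range over a convex subset of $\rl^{d+1}$. One separation argument, the same in every dimension and for every L\'evy measure, shows that both can be made small together. The argument also gives a necessary and sufficient condition for the small deviation property when the drift is not removed.
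\end{abstract}

\noindent
{\bf Keywords:} Convex separation - L\'evy measure - $p$-variation - Small deviations.

\vspace{2mm}

\noindent
{\bf MSC 2020:} 60G51, 60G17

\section{Introduction}

By the work of T.~J.~Lyons \cite{lyons} and D.~R.~E.~Williams \cite{will}, the solution of a Marcus equation depends continuously on its driving path in $p$-variation, $p<2$. A support theorem for such an equation therefore rests on a question about the driving L\'evy process $Z$ alone: which paths does it approach in $p$-variation with positive probability? T.~Simon \cite{simon} supplied the essential answer. With no assumption beyond finite $p$-variation, he showed that the null function is such a path for the process $\Zde$ obtained by subtracting from $Z$ its generalized drift. He had treated the uniform norm earlier in \cite{dev}, using a geometric description of the L\'evy measure which goes back to Tortrat \cite{tortrat}.

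The purpose of this paper is to give a short proof of Simon's theorem. The difficulty is that suppressing the jumps larger than $\eta$ leaves behind their compensator, a drift which may blow up as $\eta\downarrow0$. It has to be balanced by small jumps whose $p$-th powers have a small sum. In \cite{simon} these jumps are chosen explicitly, so that the process follows a saw-function. This leads to a discussion according to the number of non-integrable directions, to several extractions of subsequences, and to a delicate study of degenerate cones. We know of no other published proof.

The core of our proof is to leave the choice of the jumps to convexity. Multiplying the L\'evy measure $\nu$ by a density $g$ equal to $1$ near the origin gives an absolutely continuous change of law. The $p$-variation of the new process is controlled by two quantities, its mean and $\int|z|^pg\,d\nu$, and both are affine in $g$. If they could not be made small together, a hyperplane would separate their values from the origin. Testing this hyperplane on a sign function produces a direction in which the jumps are summable and the generalized drift is non-zero, and $\Zde$ has no such direction.

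Changes of measure have been used for such questions before. One appears in the last case of Simon's proof, and Aurzada and Dereich \cite{ad} use the Esscher transform to turn a real L\'evy process into a martingale. The closest work is Kulik's support theorem for jump SDE's in the Skorohod topology \cite{kulik}. His Lemma 4.1 shows that any drift in the non-integrable directions is produced exactly by a perturbation of $\nu$, of relative size at most $1/2$, carried by an annulus inside an arbitrarily small ball. He proves this by separation and a sign test function, so that device is not ours. The $p$-variation is not considered in \cite{kulik}, but one could reach Simon's theorem by combining that lemma with Lemma 1 below. Our simplification is to take the $p$-th moment as one more coordinate and to separate in $\rl^{d+1}$. There is then no exact cancellation to arrange, no shrinking ball, no uniform bound on the densities, and no need to treat integrable and non-integrable directions separately.

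The extra coordinate also settles the case of $Z$ itself. For this process, Corollary A of \cite{simon} gives a necessary condition and a sufficient condition which differ in general. The separating hyperplane turns out to be an obstruction to small deviations, and we obtain an exact criterion, which seems to be new.

Section 2 contains the notations and the statements. In Section 3 we prove two classical lemmas, so that the paper relies only on textbook facts about Poisson measures, martingales and convex sets. The Theorem is proved in Section 4 and the criterion in Section 5.

\section{Notations and results}

\subsection{L\'evy processes and their $p$-variation}

Fix $1\leq p<2$ and a scalar product $u\cdot z$ on $\rl^d$, with norm $|z|$. For a c\`adl\`ag function $f:[0,T]\to\rl^d$, set
$$\|f\|_{T,p}\;=\;\Big(\sup_{0\leq t_0<\dots<t_k\leq T}\;\sum_{j=1}^k|f(t_j)-f(t_{j-1})|^p\Big)^{1/p}.$$
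This is a semi-norm, it equals $T|v|$ when $f(t)=tv$, and
\begin{equation}\label{jumps}
\sum_{0<t\leq T}|\Delta f(t)|^p\;\leq\;\|f\|_{T,p}^p .
\end{equation}
By right-continuity, partitions may be taken in $\mathbb{Q}\cup\{T\}$. This settles all questions of measurability below.

Let $B=\{0<|z|\leq1\}$. Throughout, $Z$ is a L\'evy process without Gaussian part and with characteristics $(\alpha,\nu)$, that is
$$Z_t\;=\;\alpha t+\int_0^t\!\!\int_B z\,\mude(ds,dz)+\int_0^t\!\!\int_{|z|>1}z\,\mu(ds,dz),$$
where $\mu$ is a Poisson measure with intensity $ds\otimes\nu$ and $\mude=\mu-ds\otimes\nu$. We assume that $Z$ has a.s. finite $p$-variation on compact intervals. By (\ref{jumps}) and the exponential formula for Poisson measures,
$$\exp\Big(-\int(1-e^{-|z|^p})\,d\nu\Big)\;=\;\esp\Big[\exp\Big(-\sum_{t\leq1}|\Delta Z_t|^p\Big)\Big]\;>\;0,$$
so that
\begin{equation}\label{moment}
\int_B|z|^p\,d\nu\;<\;\infty .
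\end{equation}
We use the assumption only through (\ref{moment}).

\subsection{Small deviations in $p$-variation}

We say that a process $X$ has {\em small deviations in $p$-variation} if
$$\pb\big[\|X\|_{T,p}<\ee\big]\;>\;0\qquad\mbox{for all $\ee>0$ and $T>0$.}$$
Following \cite{simon}, consider the subspaces
$$K=\Big\{u\in\rl^d:\ \int_B|u\cdot z|\,d\nu<\infty\Big\},\qquad L=K^\perp,$$
and write $z_K$ for the orthogonal projection of $z$ onto $K$. The {\em generalized drift} of $Z$ is $\alpha_\nu=\alpha-\int_Bz_K\,d\nu$. Thus
\begin{equation}\label{drift}
u\cdot\alpha_\nu\;=\;u\cdot\alpha-\int_Bu\cdot z\,d\nu\qquad\mbox{for every }u\in K.
\end{equation}
The {\em decompensated process} is $\Zde_t=Z_t-t\alpha_\nu$. Its L\'evy measure is $\nu$ and its generalized drift is zero.

\begin{theo}[Simon \cite{simon}]
The process $\Zde$ has small deviations in $p$-variation. More generally, so does $Z$ whenever $\alpha_\nu\in L$.
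\end{theo}

The first assertion is the main theorem of \cite{simon}. It is the second one applied to $\Zde$. For an arbitrary drift, the proof gives the following.

\begin{coro}
The process $Z$ fails to have small deviations in $p$-variation if and only if there exist $u\in K$ and $c\geq0$ such that
\begin{equation}\label{obstruction}
u\cdot\alpha_\nu>0\qquad\mbox{and}\qquad u\cdot z+c|z|^p\geq0\quad\mbox{for $\nu$-almost every }z\in B.
\end{equation}
\end{coro}

\begin{remarks}{\em
(a) If $p=1$, then $K=\rl^d$ and the second condition in (\ref{obstruction}) holds with $c=|u|$. Hence $Z$ has small deviations if and only if $\alpha_\nu=0$. If $K=\{0\}$, it has them whatever the drift. These are parts (a) and (b) of Corollary A in \cite{simon}.

\vspace{2mm}

\noindent
(b) The Theorem applies to $\Zde_t-tv$ for every $v\in L$. By independence of the increments and the triangle inequality, $\pb[\|\Zde-\phi\|_{T,p}<\ee]>0$ for every $L$-valued polygonal path $\phi$, hence also for every limit of such paths in $p$-variation. It is in this form that the Theorem enters the support theorem of \cite{simon}.}
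\end{remarks}

\begin{example}{\em
This is a variant of Example 3 in \cite{simon}. Take $1\leq\beta<r<2$ and $\beta<p<2$. Let $\nu$ be the image of $x^{-1-\beta}dx$ on $]0,1/2[$ under $x\mapsto(x^r,x)\in\rl^2$. Then $K=\rl e_1$. The second condition in (\ref{obstruction}) always holds for $u=e_1$. For $u=-e_1$, it holds with some $c$ exactly when $p\leq r$. So if $p\leq r$, small deviations are equivalent to $e_1\cdot\alpha_\nu=0$, and if $p>r$ they are equivalent to $e_1\cdot\alpha_\nu\leq0$.}
\end{example}

\section{Two classical lemmas}

The first lemma is Bretagnolle's inequality \cite{breta}, which is also the starting point of \cite{simon}. We include a proof for completeness. It uses the standard counting of oscillations by stopping times, and is a hands-on form of the interpolation argument of Pisier and Xu \cite{px}.

\begin{lemma}
Let $\rho$ be a measure on $B$ with $\int|z|^p\,d\rho<\infty$, and let $M$ be the centered L\'evy process with L\'evy measure $\rho$ and no Gaussian part. There is a constant $C_p$, depending only on $p$, such that
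$$\esp\|M\|_{T,p}\;\leq\;\Big(C_p\,T\int|z|^p\,d\rho\Big)^{1/p}\qquad\mbox{for every }T>0.$$
\end{lemma}
{\em Proof.} If $p=1$, then $M$ is the sum of its jumps minus the expectation of that sum, and $C_1=2$ works. Let $p>1$. Denote by $N_\lambda(f)$ the supremum, over all partitions of $[0,T]$, of the number of increments of $f$ with norm $>\lambda$. Since $|x|^p=\int_0^{|x|}p\lambda^{p-1}d\lambda$,
\begin{equation}\label{layer}
\|M\|_{T,p}^p\;\leq\;\int_0^\infty p\lambda^{p-1}N_\lambda(M)\,d\lambda .
\end{equation}
Fix $\lambda$ and write $M=X+V$, where $X$ and $V$ are the compensated sums of the jumps of norm $\leq\lambda$ and $>\lambda$ respectively. Then
$$N_\lambda(M)\;\leq\;N_{\lambda/2}(X)+\frac2\lambda\|V\|_{T,1},\qquad\esp\|V\|_{T,1}\;\leq\;2T\int_{|z|>\lambda}|z|\,d\rho .$$
Consider the stopping times $\tau_0=0$ and $\tau_k=\inf\{t>\tau_{k-1}:|X_t-X_{\tau_{k-1}}|>\lambda/4\}$, which tend to infinity. If $|X_t-X_s|>\lambda/2$, then $]s,t]$ contains some $\tau_k$, and $|X_{\tau_k}-X_{\tau_{k-1}}|\geq\lambda/4$ by right-continuity. By orthogonality of martingale increments,
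$$\frac{\lambda^2}{16}\,\esp N_{\lambda/2}(X)\;\leq\;\sum_{k\geq1}\esp|X_{\tau_k\wedge T}-X_{\tau_{k-1}\wedge T}|^2\;\leq\;\esp|X_T|^2\;=\;T\int_{|z|\leq\lambda}|z|^2\,d\rho .$$
Therefore
$$\esp N_\lambda(M)\;\leq\;T\int\Big(\frac{16|z|^2}{\lambda^2}\Un_{\{|z|\leq\lambda\}}+\frac{4|z|}{\lambda}\Un_{\{|z|>\lambda\}}\Big)\,d\rho .$$
Inserting this in (\ref{layer}) and integrating first in $\lambda$ gives $\esp\|M\|_{T,p}^p\leq C_pT\int|z|^p\,d\rho$ with $C_p=\frac{16p}{2-p}+\frac{4p}{p-1}$. Jensen's inequality concludes.
\fin

Let $\GG$ be the convex set of bounded Borel functions $g:B\to[0,\infty[$ which equal $1$ near the origin. We extend them by $0$ to $\{|z|>1\}$. For $g\in\GG$, let $M^g$ be the centered process of Lemma 1 with $\rho=g\nu$, and set
$$m(g)\;=\;\alpha+\int_B(g-1)\,z\,d\nu,\qquad Z^g_t\;=\;t\,m(g)+M^g_t .$$
The second lemma is the elementary, compound Poisson case of the absolute continuity theory for L\'evy processes (see Section 33 of \cite{sato}).

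\begin{lemma}
For all $g\in\GG$ and $T>0$, the law of $Z^g$ on $[0,T]$ is absolutely continuous with respect to that of $Z$.
\end{lemma}
{\em Proof.} Choose $\delta\in\,]0,1[$ such that $g=1$ on $\{0<|z|\leq\delta\}$, and let $\sigma$ be the finite measure $\Un_{\{|z|>\delta\}}\nu$. Put
$$R_t\;=\;t\Big(\alpha-\int_Bz\,d\sigma\Big)+\int_0^t\!\!\int_{|z|\leq\delta}z\,\mude(ds,dz).$$
Then $Z=R+J$ and, by the definition of $m(g)$, $Z^g$ has the law of $R+J^g$. Here $J$ and $J^g$ are compound Poisson processes, independent of $R$, with L\'evy measures $\sigma$ and $g\sigma$. For a measurable set $A$ of paths on $[0,T]$,
$$\pb[J\in A]\;=\;e^{-T\sigma(\rl^d)}\sum_{n\geq0}\int_{0<t_1<\dots<t_n\leq T}\int\Un_A\Big(\sum_{i=1}^nz_i\Un_{[t_i,T]}\Big)\,\sigma^{\otimes n}(dz)\,dt .$$
If this vanishes, it still vanishes when $\sigma$ is replaced by $g\sigma$. So the law of $J^g$ is absolutely continuous with respect to that of $J$. By Fubini's theorem this persists after adding $R$.
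\fin

\section{Proof of the Theorem}

Suppose that $\pb[\|Z\|_{T,p}<\ee]=0$ for some $\ee,T>0$. We shall find $u\in K$ with $u\cdot\alpha_\nu>0$, which shows that $\alpha_\nu\notin L$.

For $g\in\GG$ set $s(g)=\int_Bg\,|z|^p\,d\nu$, which is finite by (\ref{moment}). Lemma 2 gives $\|Z^g\|_{T,p}\geq\ee$ a.s. Hence, by Lemma 1,
$$\ee\;\leq\;\esp\|Z^g\|_{T,p}\;\leq\;T\,|m(g)|+\big(C_p\,T\,s(g)\big)^{1/p}.$$
The set $\{(m(g),s(g)):g\in\GG\}\subset\rl^d\times\rl$ thus lies at positive distance from the origin. It is convex, being an affine image of $\GG$. So there exists $(u,c)\in\rl^d\times\rl$ such that $u\cdot m(g)+c\,s(g)\geq1$ for all $g\in\GG$. With $h(z)=u\cdot z+c|z|^p$, this reads
\begin{equation}\label{sep}
\int_B(1-g)\,h\,d\nu\;\leq\;u\cdot\alpha+c\int_B|z|^p\,d\nu-1\qquad\mbox{for all }g\in\GG .
\end{equation}
Take $g=1-\mathrm{sgn}(h)\Un_{\{|z|>\delta\}}$ on $B$ and let $\delta\downarrow0$. By monotone convergence,
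$$\int_B|h|\,d\nu\;\leq\;u\cdot\alpha+c\int_B|z|^p\,d\nu-1\;<\;\infty .$$
In particular $u\cdot z=h(z)-c|z|^p$ is $\nu$-integrable on $B$, that is, $u\in K$. Finally, (\ref{drift}) and $h\leq|h|$ yield
$$u\cdot\alpha_\nu\;=\;u\cdot\alpha+c\int_B|z|^p\,d\nu-\int_Bh\,d\nu\;\geq\;1 .$$
This proves the Theorem.
\fin

\section{Proof of the Corollary}

Suppose that $Z$ does not have small deviations in $p$-variation. Section 4 provides $u\in K$ and $c\in\rl$ satisfying $u\cdot\alpha_\nu>0$ and (\ref{sep}). Take $g=1+n\Un_{\{h<0,\,|z|>\delta\}}$ in (\ref{sep}). We see that $n\int_{\delta<|z|\leq1}h^-\,d\nu$ is bounded in $n$, for every $\delta>0$. Hence $h\geq0$ $\nu$-almost everywhere on $B$, and (\ref{obstruction}) holds after replacing $c$ by $\max(c,0)$.

Conversely, assume (\ref{obstruction}) and let $T>0$, $0<\ee<1$. On the event $\{\|Z\|_{T,p}<\ee\}$, all the jumps up to time $T$ belong to $B$. Since $u\in K$, the jumps of $u\cdot Z$ are summable. By (\ref{drift}) and (\ref{jumps}), almost surely on this event,
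$$T\,u\cdot\alpha_\nu\;=\;u\cdot Z_T-\sum_{t\leq T}u\cdot\Delta Z_t\;\leq\;u\cdot Z_T+c\sum_{t\leq T}|\Delta Z_t|^p\;\leq\;|u|\,\ee+c\,\ee^p .$$
The left-hand side is a positive constant, so the event has probability zero when $\ee$ is small enough.
\fin

\end{document}
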